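\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Mg}{\mathcal{M}^\mathrm{trop}_g}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cools and Draisma that the
genus-$g$ metric graphs of gonality at most $d$ form a closed locus of
dimension
\[ \min\{2g+2d-5,3g-3\}. \]
The upper bound is a Riemann-Hurwitz count. The lower bound needs no
induction: we glue $d$ copies of one trivalent tree at their leaves, and
read off the edge lengths of the tree from the resulting graph. The same
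gluing gives, for each trivalent graph, an explicit open cone of metrics of
gonality at most $\lceil g/2\rceil+1$, and so also proves their second
theorem.
\end{abstract}

\title{A short proof of the dimension formula for tropical gonality loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Definitions and results}

\subsection*{Metric graphs}
Graphs are finite and connected, and may have loops and parallel edges. The
{\em genus} of a graph $G$ is $g=|E(G)|-|V(G)|+1$. Giving each edge $e$ a
length $\ell(e)>0$ produces a {\em metric graph} $(G,\ell)$. We write
$\val(x)$ for the number of half-edges at a point $x$, and call $x$ a {\em
leaf} if $\val(x)=1$. Counting half-edges gives
\begin{equation} \label{eq:euler}
\sum_{v \in V(G)} (\val(v)-2)=2g-2.
\end{equation}
In a tree, $[x,y]$ is the path from $x$ to $y$, and the {\em hull} of a
subset is the smallest subtree containing it. A single point counts as a
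path.

\subsection*{Tropical morphisms}
Let $\phi:\Gamma \to T$ be a continuous, piecewise linear map from a metric
graph to a metric tree, whose slopes (taken in absolute value) are positive
integers. It is a {\em tropical morphism} if the following harmonicity and
Riemann-Hurwitz conditions hold at every $v \in \Gamma$.
\begin{itemize}
\item[(H)] For each half-edge $t$ at $\phi(v)$, the slopes on the half-edges
at $v$ above $t$ add up to the same number $m(v)$.
\item[(RH)] The number $r(v):=(\val(v)-2)-m(v)(\val(\phi(v))-2)$ is
non-negative.
\end{itemize}
By (H), the sum of $m$ over a fibre is the same for all fibres. It is the
{\em degree} of $\phi$.

\subsection*{Modifications and gonality}
Attaching finitely many metric trees to $\Gamma$, each at one point, gives a
{\em modification} of $\Gamma$. A metric graph of positive genus is a
modification of a unique subgraph without leaves, its {\em core}. The {\em
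gonality} of $\Gamma$ is the least $d$ such that some modification of
$\Gamma$ has a tropical morphism of degree $d$ to a tree.

\subsection*{Divisors}
A {\em divisor} on $\Gamma$ is a finite integer combination of points. For a
continuous, piecewise linear function $h$ with integer slopes, the
coefficient of $x$ in $\dv(h)$ is the sum of the outgoing slopes at $x$.
Divisors are {\em equivalent} if they differ by some $\dv(h)$. The {\em
rank} of an effective divisor $D$ is the largest $k$ such that $D$ minus any
$k$ points is equivalent to an effective divisor \cite{BN07}. If all edge
lengths are integers, a point is {\em integral} if its distance to a vertex
is an integer.

\subsection*{The moduli space}
Let $g \geq 2$. There are finitely many graphs $G$ of genus $g$ with all
valencies at least $3$. They have at most $3g-3$ edges, with equality for
the trivalent ones, and each is a contraction of a trivalent one. Let $\Mb_G
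\subseteq \RR_{\geq 0}^{E(G)}$ consist of the length vectors for which every
cycle has positive length. Such a vector defines a metric graph of genus
$g$, by contraction of the edges of length zero. The space $\Mg$ is the
quotient of $\bigsqcup_G \Mb_G$ by isometry.

A closed polyhedral cone $C \subseteq \RR_{\geq 0}^{E(G)}$ that meets
$\Mb_G$ defines a {\em cell} of dimension $\dim C$, namely the image of $C
\cap \Mb_G$ in $\Mg$. An isometry matches up the edges of positive length,
so the identifications are finitely many relabellings of coordinates between
faces of orthants. The preimage of the cell in any $\Mb_{G'}$ is therefore
the intersection of $\Mb_{G'}$ with a finite union of closed polyhedral
cones of dimension at most $\dim C$. In particular, cells are closed. The
dimension of a finite union of cells is the largest of their dimensions.

\subsection*{Main results}
We reprove Theorems 1 and 2 of Cools and Draisma \cite{CD18}.

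\begin{thm} \label{thm:dimension}
Let $d,g \geq 2$. The metric graphs of gonality at most $d$ form a closed
subset of $\Mg$ of dimension $\min\{2g+2d-5,3g-3\}$. Those of gonality at
least $\lceil g/2 \rceil+1$ form a dense open subset.
\end{thm}

\begin{thm} \label{thm:cone}
Let $G$ be a trivalent graph of genus $g \geq 2$, and put $d=\lceil g/2
\rceil+1$. There is a non-empty open cone $C_G \subseteq \RR_{>0}^{E(G)}$
such that $(G,\ell)$ has gonality exactly $d$ for all $\ell \in C_G$, and
such that for all $\ell \in C_G \cap \ZZ^{E(G)}$ it carries a divisor of
degree $d$ and rank $1$ supported at integral points.
\end{thm}

In \cite{CD18} the second theorem also covers $g=1$, with $G$ a circle. For
that case, fold the circle onto a segment and take twice an integral point.

The proofs in \cite{CD18} encode every tropical morphism as a gluing of
copies of a tree, and obtain the upper bound by induction on the number of
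copies. The lower bound is a second induction, which starts from the
hyperelliptic locus \cite{Chan13}, adds one tripod at a time, and treats low
genera separately. Theorem~\ref{thm:cone} takes two more inductions. One
removes tripods until a cactus graph is left, the other splits cactus
graphs, and both carry integrality conditions along.

Draisma and Vargas \cite{DV21} later derived the upper bound from the
Riemann-Hurwitz formula; see also \cite[Section 2]{Var26}.
Section~\ref{sec:upper} uses their count and their contraction formula, with
a minimal choice in place of their normal form for morphisms. By a long
deformation argument starting from the cones $C_G$, they also showed that
every metric graph has gonality at most $\lceil g/2 \rceil+1$. For even $g$
and $d=g/2+1$, Vargas \cite{Var26} describes all the morphisms on generic
caterpillars of loops and counts them on arbitrary generic graphs; see
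\cite{Rob25} for an approach through tropical cycles. For $d=3$, Melo and
Zheng \cite{MZ26} describe the maximal cells of $3$-edge-connected graphs.

What is new here is the treatment of existence. We borrow from \cite{CD18}
the gluing of copies of a tree and the use of tripods, but we glue all
copies at once to a single one, which survives in the core. The lower bound
then amounts to a triangular linear system. For Theorem~\ref{thm:cone} we
remove tripods as in \cite{CD18}, and then pair off the remaining cycles
arbitrarily, spending one copy on each pair. This makes a separate theory of
cactus graphs unnecessary, and the integral divisor can simply be written
down. No result from the papers above is assumed.

Section~\ref{sec:gluing} describes the gluing. Section~\ref{sec:upper}
proves closedness and the upper bound, and Section~\ref{sec:lower} proves
the lower bound and Theorem~\ref{thm:cone}.

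\section{Gluing to a base sheet} \label{sec:gluing}

We need only the following special case of the gluing in \cite{CD18}.

\begin{de} \label{de:gluing}
Let $T$ be a metric tree, and let $A_1,\ldots,A_{d-1} \subseteq T$ be
non-empty sets, each a union of finitely many disjoint closed paths. Take
copies $T_0,\ldots,T_{d-1}$ of $T$, called {\em sheets}, and write $x_i$ for
the copy of $x \in T$ in $T_i$. Let $\Gamma'$ be obtained by identifying
$x_i$ with $x_0$ whenever $x \in A_i$. A segment of $\Gamma'$ that lies in
exactly $\mu$ sheets is given its length in $T$ divided by $\mu$. Let
$\Gamma \subseteq \Gamma'$ be the union of $T_0$ and, for each $i \geq 1$,
the copy in $T_i$ of the hull of $A_i$.
\end{de}

\begin{lm} \label{lm:gluing}
The graph $\Gamma'$ is a modification of $\Gamma$, and the projection
$\phi:\Gamma' \to T$ is a tropical morphism of degree $d$.
\end{lm}

\begin{proof}
Outside the hull of $A_i$, the sheet $T_i$ consists of trees that hang from
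the hull and are glued to nothing. This proves the first claim.

The slope on a half-edge is the number of sheets containing it. So (H) holds
with $m(v)$ the number of sheets through $v$, and the degree is $d$. Outside
$T_0$ the map is a local isometry and $r=0$. For $x \in A_i$, let $k_i \leq
2$ be the number of half-edges at $x$ inside $A_i$. The sheet $T_i$ adds
$\val(x)-k_i$ to $\val(x_0)$ and $1$ to $m(x_0)$. Hence
$r(x_0)=\sum_{i:\, x \in A_i}(2-k_i) \geq 0$.
\end{proof}

\section{Closedness and the upper bound on the dimension} \label{sec:upper}

Let $\phi:\Gamma' \to T$ be any tropical morphism. Choose a finite set $W
\subseteq T$ that contains all points of valency other than $2$, and whose
preimage contains all such points of $\Gamma'$ and all points where $\phi$
is not linear. With $W$ and $\phi^{-1}(W)$ as vertex sets, $\phi$ maps each
edge linearly onto an edge. We call the resulting map of graphs $H \to T$,
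together with the slopes $m(e)$ of the edges, a {\em model}.

Conditions (H) and (RH) are automatic inside edges, and at vertices they
depend only on the model. So every $\lambda \in \RR_{>0}^{E(T)}$ turns a
model into a tropical morphism, in which $e$ has length
$\lambda(\phi(e))/m(e)$. Suppose that $H$ has genus $g \geq 2$, and let $G$
be its core with the vertices of valency $2$ suppressed. The edges of $G$
are unions of edges of $H$, so their lengths are given by a linear map
\[ L:\RR^{E(T)} \to \RR^{E(G)}. \]
The {\em cell of the model} is the cell defined by $L(\RR_{\geq 0}^{E(T)})$.
Its dimension is the rank of $L$.

\begin{lm} \label{lm:contract}
Let $H \to T$ be a model with $H$ of positive genus, and let $t$ be an edge
of $T$ whose preimage contains no cycle. Contracting $t$ and all edges above
it gives a model of the same degree and genus.
\end{lm}

\begin{proof}
Let $w,w'$ be the ends of $t$. A component $B$ of the preimage of $t$ is a
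tree, and is contracted to a vertex $c$. By (H),
\[ \sum_{v \in B,\ \phi(v)=w} m(v)=\sum_{e \in E(B)} m(e)
=\sum_{v \in B,\ \phi(v)=w'} m(v). \]
So (H) holds at $c$, with $m(c)$ equal to this common value. When a tree is
contracted to a vertex, the numbers $\val-2$ of its vertices add up.
Applying this to $B$ and to $t$ gives $r(c)=\sum_{v \in V(B)} r(v) \geq 0$.
\end{proof}

\begin{prop} \label{prop:count}
If $\Gamma \in \Mg$ has gonality $d$, then some tropical morphism of degree
$d$ from a modification of $\Gamma$ has a model with $|E(T)| \leq 2g+2d-5$.
\end{prop}

\begin{proof}
Choose the morphism and the model with $|E(T)|$ minimal. For a vertex $w$ of
$T$, put $b(w):=\sum_{\phi(v)=w} r(v) \geq 0$. Applying \eqref{eq:euler} to
$H$ and to $T$ gives $\sum_w b(w)=2g+2d-2$. We claim that
\begin{equation} \label{eq:three}
\val(w)+b(w) \geq 3 \quad \text{for all } w \in V(T).
\end{equation}
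We may assume $\val(w) \leq 2$. By (H), each $v$ above $w$ has $\val(v) \geq
\val(w)$. Suppose that equality holds for all of them. If $\val(w)=2$, we
can drop $w$ and its preimages from the vertex sets. If $\val(w)=1$, the
edges above the edge at $w$ all end in leaves, and Lemma~\ref{lm:contract}
removes them without changing the core. Both contradict minimality.

So some $v$ above $w$ has $\val(v)>\val(w)$. If $\val(w)=2$, then
$r(v)=\val(v)-2 \geq 1$. If $\val(w)=1$, then $m(v) \geq \val(v) \geq 2$, so
$r(v)=\val(v)-2+m(v) \geq 2$. This proves \eqref{eq:three}. Summing it over
the $|E(T)|+1$ vertices gives
\[ 2|E(T)|+2g+2d-2 \geq 3|E(T)|+3. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, except for the lower bound]
Here we also allow $d=1$. Consider the models of genus $g$ and degree at
most $d$ with $|E(T)| \leq 2g+2d-5$. There are finitely many, since $H$ has
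at most $d|E(T)|$ edges, each of slope at most $d$. Their cells have
dimension at most $\min\{2g+2d-5,3g-3\}$. By Proposition~\ref{prop:count},
they cover all graphs of gonality at most $d$.

Conversely, let $L(\lambda) \in \Mb_G$, with $\lambda \geq 0$, represent a
point of such a cell. All cycles of $H$ lie in its core, so the edges of $H$
above the edges with $\lambda(t)=0$ form a forest. Applying
Lemma~\ref{lm:contract} to these $t$ in turn gives a tropical morphism of
degree at most $d$ from a modification of the given point. The locus of
gonality at most $d$ is thus exactly the union of these cells. This proves
closedness and the upper bound.

For $d=\lceil g/2 \rceil$ we have $2g+2d-5 \leq 3g-4$. Hence for trivalent
$G$ the points of $\Mb_G$ of gonality at most $\lceil g/2 \rceil$ lie in
finitely many hyperplanes. This gives the last sentence of the theorem.
\end{proof}

\section{Constructing families of given gonality} \label{sec:lower}

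\subsection*{Gluing at the leaves}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, lower bound]
The loci grow with $d$, and the claimed dimension is $3g-3$ for all $d \geq
\lceil g/2 \rceil+1$. So we may assume $d \leq \lceil g/2 \rceil+1$, that
is, $g \geq 2d-3$. Let $T$ be a tree with $n:=g+d-1$ leaves and all other
vertices trivalent, with arbitrary edge lengths $\lambda$. It has
$2n-3=2g+2d-5$ edges. Call an edge {\em outer} if it contains a leaf, and
{\em inner} otherwise.

Suppose that $g \geq 2d-2$. Then $n \geq 3(d-1)$, so we can partition the
leaves into sets $A_1,\ldots,A_{d-1}$ of size at least $3$. The graph
$\Gamma$ of Definition~\ref{de:gluing} consists of $d$ trees whose leaves
are glued in $n$ pairs. It therefore has no leaves and has genus $n-d+1=g$.
By Lemma~\ref{lm:gluing} its gonality is at most $d$. Among its edges, with
points of valency $2$ suppressed, are the following.
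\begin{enumerate}
\item For an inner edge $t$ of $T$, the copy of $t$ in $T_0$. It has length
$\lambda(t)$.
\item For an outer edge $t$ with leaf $x \in A_i$, the copy of $t$ in $T_0$
followed by the path in $T_i$ from $x_i$ to the nearest trivalent vertex of
the hull of $A_i$. Its length is $2\lambda(t)$ plus a sum of lengths of
inner edges.
\end{enumerate}
These lengths determine $\lambda$. So $L$ is injective, and the cell of this
model has dimension $2g+2d-5$.

If $g=2d-3$, then $n=3(d-1)-1$, and we take one set of size $2$ and the
others of size $3$. The only change is that the outer edges $t,t'$ at the
set of size $2$ lie on a single edge of $\Gamma$, of length
$2\lambda(t)+2\lambda(t')$ plus a sum of lengths of inner edges. So $L$ has
rank at least $2g+2d-6=3g-3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dimension}.

\begin{ex}
For $d=2$ we get doubled trees, which are familiar hyperelliptic graphs
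\cite{Chan13}. For $g=4$ and $d=3$, let $T$ have three inner edges of
lengths $\alpha_1,\alpha_2,\alpha_3$ at a common vertex, the $j$-th
followed by two outer edges of lengths $\beta_j$ and $\gamma_j$. Put the
leaves of the $\beta$-edges in $A_1$ and the others in $A_2$. Then $\Gamma$
is $K_{3,3}$, with the nine independent lengths $\alpha_j$,
$\alpha_j+2\beta_j$ and $\alpha_j+2\gamma_j$.
\end{ex}

\subsection*{Decomposing a trivalent graph}
To reach a prescribed graph, we find a subtree that can serve as the base
sheet and distribute the other edges over the remaining sheets.

\begin{lm} \label{lm:groups}
A trivalent graph $G$ of genus $g \geq 2$ has a subtree $S$ such that the
edges outside $S$ can be partitioned into $\lceil g/2 \rceil$ groups, each
of one of the following kinds:
\begin{itemize}
\item[(a)] three edges joining a vertex $y \notin S$ to vertices
$a,a',a''$ of $S$;
\item[(b)] two edges $az$ and $a'z'$, where $a,z,z',a'$ lie in this order on
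a path in $S$;
\item[(c)] one edge $az$ with both ends in $S$.
\end{itemize}
The vertices of $S$ named here need not be distinct.
\end{lm}

\begin{proof}
Start with $K:=G$. If two distinct cycles of $K$ meet, choose a common
vertex $y$ at which they use different pairs of half-edges. These pairs
share one half-edge and together contain all three. There is no loop at $y$,
since a loop would be the only cycle through $y$. The two cycles with $y$
removed still connect all neighbours of $y$. So deleting $y$ and its three
edges keeps $K$ connected and lowers its genus by $2$. The neighbours of $y$
now have valency at most $2$, so they are never deleted later. The three
edges form a group of kind (a).

Repeat this until, after $s$ steps, the cycles of $K$ are pairwise disjoint.
There are then $g-2s$ of them. Pair them off arbitrarily, with one left over
if $g$ is odd. For a pair $Z,Z'$, all paths in $K$ from $Z'$ to $Z$ first
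meet $Z$ in the same vertex $z$, for otherwise another cycle would meet $Z$.
Define $z' \in Z'$ in the same way. Remove an edge $az$ from $Z$ and an edge
$a'z'$ from $Z'$. From the left-over cycle remove any edge, which is a group
of kind (c).

What remains is a spanning tree $S$ of $K$. In it, the remains of $Z$ and
$Z'$ are the disjoint paths $[a,z]$ and $[z',a']$, and the path connecting
them is $[z,z']$. So $az$ and $a'z'$ form a group of kind (b). The number of
groups is $s+\lceil (g-2s)/2 \rceil=\lceil g/2 \rceil$.
\end{proof}

\subsection*{An open cone for every trivalent graph}
Put $d=\lceil g/2 \rceil+1$, and let $F_1,\ldots,F_{d-1}$ be the groups. We
define a subset $P_i \subseteq S$ and, for each $e \in F_i$, two vertices
$a_e,z_e$ of $S$, according to the kind of $F_i$.
\begin{itemize}
\item[(a)] Put $P_i=\emptyset$. Let $a_e$ be the end of $e$ in $S$, and let
$z_e$ be the unique vertex common to $[a,a']$, $[a,a'']$ and $[a',a'']$.
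\item[(b)] Put $P_i=[z,z']$. The two pairs $(a_e,z_e)$ are $(a,z)$ and
$(a',z')$.
\item[(c)] Put $P_i=\{z\}$ and $(a_e,z_e)=(a,z)$.
\end{itemize}
For edges $f$ in $S$ and $e$ outside $S$, set
\[ \mu(f):=1+\#\{i \mid f \subseteq P_i\}, \qquad
\delta(e):=\sum_{f \subseteq [a_e,z_e]} \mu(f)\ell(f). \]
Let $U_G \subseteq \RR_{>0}^{E(G)}$ be the open cone defined by
\[ \ell(e)>\delta(e) \quad \text{for all edges $e$ outside $S$.} \]
It is non-empty, because $\delta$ involves only lengths of edges in $S$.

\begin{prop} \label{prop:cone}
For $\ell \in U_G$, the graph $(G,\ell)$ has gonality at most $d$. If $\ell$
is integral, then $(G,\ell)$ carries an effective divisor of degree $d$ and
rank at least $1$ supported at integral points.
\end{prop}

\begin{proof}
Form a metric tree $T$ from $S$ by giving each edge $f$ the length
$\mu(f)\ell(f)$ and attaching, for each $e$ outside $S$, a new segment
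$[a_e,q_e]$ of length $(\ell(e)-\delta(e))/2$. Apply
Definition~\ref{de:gluing} to the sets
\[ A_i:=P_i \cup \{q_e \mid e \in F_i\}. \]
The hull of $A_i$ consists of $P_i$ and the paths $[q_e,z_e]$ for $e \in
F_i$, and these pieces meet only in the points $z_e$.

We claim that $\Gamma=(G,\ell)$. The copy in $T_0$ of an edge $f$ of $S$
lies in $\mu(f)$ sheets, so it has length $\ell(f)$. The rest of $\Gamma$
consists of one arc for each $i$ and each $e \in F_i$, which runs from $a_e$
to $q_e$ in $T_0$ and then from $q_e$ to $z_e$ in $T_i$. Its length is
$(\ell(e)-\delta(e))+\delta(e)=\ell(e)$. For kinds (b) and (c), we have $z_e
\in P_i$, so the arc ends at the vertex $z_e$ of $T_0$. For kind (a), the
three arcs end at a common point outside $T_0$, which is the vertex $y$.
This proves the claim, and Lemma~\ref{lm:gluing} bounds the gonality.

Let $\rho:\Gamma' \to \Gamma$ collapse each attached tree to its point of
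attachment, and put $D_x:=\rho(x_0)+\cdots+\rho(x_{d-1})$ for $x \in T$.
These divisors have rank at least $1$, by the usual pull-back argument
\cite{BN09}. Indeed, any two points of $T$ satisfy $x-x'=\dv(h)$ for some
$h$. By (H) we have $\dv(h \circ \phi)=\sum_i (x_i-x_i')$ on $\Gamma'$, so
the restriction of $h \circ \phi$ to $\Gamma$ has divisor $D_x-D_{x'}$. Thus
all $D_x$ are equivalent, and every point of $\Gamma$ occurs in one of them.

Now let $\ell$ be integral, and let $x$ be a vertex of $S$. Then $\rho(x_0)$
is a vertex of $G$. For $i \geq 1$ we have $\rho(x_i)=p_i$, where $p$ is the
point of the hull of $A_i$ nearest to $x$; this $p$ is a vertex of $S$. If
$p \in P_i$, then $p_i=p_0$ is a vertex of $G$. Otherwise $p \in [a_e,z_e]$
for some $e \in F_i$, and $p_i$ lies on $e$ at the integer distance $\sum_{f
\subseteq [p,z_e]} \mu(f)\ell(f)$ along $e$ from one end. So $D_x$ is
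supported at integral points.
\end{proof}

It remains to make the gonality and the rank exact.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By Section~\ref{sec:upper}, the metrics of gonality less than $d$ lie in
finitely many hyperplanes. Choose a point of $U_G$ outside them at which no
ratio $\ell(e)/\ell(f)$ with $e \neq f$ is an integer. Let $C_G \subseteq
U_G$ be an open cone around it on which both properties persist. By
Proposition~\ref{prop:cone}, the gonality on $C_G$ is exactly $d$.

Let $\ell \in C_G$ be integral, and let $D$ be the divisor from
Proposition~\ref{prop:cone}. No edge has length $1$, and $d \leq g$. So we
can choose integral points in the interiors of $d$ different edges outside a
spanning tree. Their sum $D'$ has rank $0$, by a standard argument. If
$D'+\dv(h)$ is effective, then the set where $h$ is maximal has its boundary
among the chosen points, and has no isolated points. The complement of the
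chosen points is connected, so $h$ is constant.

Replace the points of $D$ by those of $D'$, one at a time. Each step changes
the rank by at most $1$, so one of the divisors on the way has rank exactly
$1$.
\end{proof}

\begin{ex}
Let $G$ consist of a triangle $uvw$, bridges $uu',vv',ww'$, and loops at
$u',v',w'$, so that $g=4$ and $d=3$. Pair the triangle with the loop at
$u'$, pair the other two loops, and remove the loops and the edge $wu$. Then
$P_1=[u,u']$ and $P_2=[v',w']$, and $U_G$ is given by the single inequality
$\ell(wu)>\ell(uv)+2\ell(vw)$.
\end{ex}

\begin{re}
The auxiliary proposition on cactus graphs in \cite{CD18} concerns arbitrary
edge lengths. This is more than Theorem~\ref{thm:cone} needs, and we do not
reprove it. Avoiding it also avoids a difficulty in the arXiv version of its
proof. There, a cactus of odd genus is split at a cut point into two pieces
of smaller genus, with a prescribed point in the piece of odd genus. A chain
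of three cycles has no such splitting if the point is a general point of the
middle cycle.
\end{re}

\end{document}
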